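\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pc}{p_{\mathrm{c}}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{A short proof of the infrared bound\\
for long-range oriented percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Sakai proved an infrared bound for sufficiently spread-out oriented
percolation on $\Zd\times\Zp$ with bond probabilities of order
$|x|^{-d-\alpha}$, for all $\alpha>0$ and $d>2(\alpha\wedge2)$.  We give a short,
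self-contained proof of their theorem.  A telescoping sum over two interlaced
sequences of stopping times yields a lace expansion whose coefficients are
bounded by plain convolutions of two-point functions.  No diagrammatic estimates
are needed, and the bootstrap uses a single function.  The same expansion also
recovers their results on the critical point and on the limit distribution.
\end{abstract}

\section{Introduction}
Above its upper-critical dimension, oriented percolation is expected to behave
like branching random walk.  A standard way to make this precise is the infrared
bound, which compares the Fourier-Laplace transform of the two-point function
with the random-walk Green's function.  Nguyen and Yang \cite{NY1,NY2} proved it
for spread-out finite-variance models with $d>4$.  Chen and Sakai \cite{CS1}
proved it for spread-out long-range models of index $\alpha>0$ with
$d>2(\alpha\wedge2)$.

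The proof in \cite{CS1} has three layers.  The first is a lace expansion along
pivotal bonds, quoted from earlier work (see \cite{S01}).  The second bounds the
expansion coefficients by triangles and weighted bubbles, and occupies a separate
manuscript \cite{S07}.  The third is a bootstrap with three functions, one of
which controls second differences in Fourier space by the trigonometric method of
\cite{BCHSS}.  Simpler treatments of related models have appeared since.  Slade
\cite{Sl20} shortened the convergence proof for weakly self-avoiding walk, taking
the expansion and its diagrammatic bounds as given.  Duminil-Copin, Markar, Panis
and Slade \cite{DMPS} avoid the expansion for a class of unoriented finite-range
models, with a small loss in the exponent.  Neither result covers the theorem of
\cite{CS1}, and we know of no simpler proof of that theorem in the literature.

In this paper we prove it in full, using only the Harris and BK inequalities from
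percolation theory.  We first write the two-point function in terms of a random
walk that is killed when an occupied path bypasses it.  The lace expansion
becomes a telescoping sum over killing times.  Each bypass is then estimated in
the supremum norm, and what is left is a convolution of two-point functions with
a numerical weight.  This replaces the second layer.  Finally, the weight
$1-\cos(k\cdot x)$ is subadditive under convolution, and so it can be controlled
by one linear inequality.  This removes the second differences from the third
layer.

Several ingredients are borrowed.  The lace expansion originates with Brydges and
Spencer \cite{BS}, and our overlapping bypasses resemble their laces.  Van der
Hofstad and Sakai \cite[Section~3.1]{HSa} used the lowest occupied path to
evaluate the leading term of the usual expansion.  Our stopping times are a
probabilistic form of Anick's chains \cite{An} for words with forbidden subwords;
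see \cite{Ge} for a combinatorial treatment of such words.  Fixed-time $\ell^1$
and $\ell^\infty$ norms are used to bound diagrams in the inductive method
\cite{HS02,HS03}.  We pass from generating functions to fixed times by
sub-multiplicativity, following Hutchcroft \cite[Lemma~3.4]{Hu}.  The continuity
argument goes back to \cite{Sl87}, and our bootstrap function is a variant of one
of the three in \cite{BCHSS,CS1}.  What we believe to be new is the expansion and
bound in Proposition~\ref{prop:lace}, and the way it closes the bootstrap.

\subsection{Model}
The setting is that of \cite{CS1}.  Let $\alpha>0$, and let $h$ be a bounded,
piecewise continuous probability density on $\Rd$ with the symmetries of $\Zd$.
We assume that, for some $\ell<\infty$, the function $|x|^{d+\alpha}h(x)$ lies
between two positive constants on $\{|x|\ge\ell\}$.  For $L\ge1$, put
\begin{equation}
D(x)=\frac{h(x/L)}{\sum_{y\in\Zd}h(y/L)},\qquad\lambda=L^{-d},\qquad
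\kappa=\frac{d}{\alpha\wedge2}.
\end{equation}
The condition $d>2(\alpha\wedge2)$ thus reads $\kappa>2$.  Given
$p\in[0,\|D\|_\infty^{-1}]$, let $\mP_p$ be the product measure under which the
bond from $(x,n)$ to $(y,n+1)$ in $\Zd\times\Zp$ is occupied with probability
$pD(y-x)$.  Paths always run forward in time, and a path is occupied if all its
bonds are.

We write $\star$ for convolution on $\Zd$, and $\hat g(k)=\sum_xg(x)e^{ik\cdot x}$
for $k\in[-\pi,\pi]^d$.  Arguments of complex numbers are taken in $[-\pi,\pi]$.
The constants $c,C\in(0,\infty)$ may change from line to line.  These constants,
those in $O(\cdot)$, and the threshold implicit in $L\gg1$ depend only on $d$,
$\alpha$ and $h$.

The facts we need about $D$ are standard (compare \cite[Proposition~1.1]{CS1}).
A proof is included in Appendix~\ref{a:D}.

\begin{proposition}\label{prop:D}
We have $\|D\|_\infty\le C\lambda$.  For $k\in[-\pi,\pi]^d$ and complex $\zeta$
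with $|\zeta|\le1$,
\begin{align}
1-|\hat D(k)|&\ge c\,(1\wedge L|k|)^{\alpha\wedge2},\label{eq:D1}\\
|1-\zeta\hat D(k)|&\ge c\,\big(1-|\zeta|+|\arg\zeta|+1-\hat D(k)\big).
\label{eq:D2}
\end{align}
\end{proposition}

\subsection{Main results}
Let $\varphi_p(x,n)$ be the probability that there is an occupied path from
$(o,0)$ to $(x,n)$, with $\varphi_p(x,0)=\delta_{x,o}$.  Let
\begin{equation}
Z_p(k;n)=\sum_{x\in\Zd}\varphi_p(x,n)e^{ik\cdot x},\qquad
\hat\varphi_p(k,z)=\sum_{n\ge0}Z_p(k;n)z^n.
\end{equation}
Two union bounds will be used.  One is over the position at time $j$, and the
other is over paths in the monotone coupling of $\mP_p$ and $\mP_{p'}$:
\begin{gather}
\varphi_p(\cdot,j+n)\le\varphi_p(\cdot,j)\star\varphi_p(\cdot,n),
\label{eq:sub}\\
0\le\varphi_{p'}(x,n)-\varphi_p(x,n)\le\big((p')^n-p^n\big)D^{\star n}(x)
\qquad(p\le p').\label{eq:cont}
\end{gather}
Let $m_p$ be the radius of convergence of $\hat\varphi_p(0,\cdot)$.  By
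\eqref{eq:sub} and Fekete's lemma,
\begin{equation}\label{eq:mp}
m_p^{-1}=\inf_{n\ge1}Z_p(0;n)^{1/n}\in\big[p\|D\|_\infty,\,p\big].
\end{equation}
In particular, $\hat\varphi_p(0,1)<\infty$ exactly when $m_p>1$.  The critical
point $\pc$ is the supremum of the values of $p$ for which this holds.

The main theorem is \cite[Theorem~1.2]{CS1}.

\begin{theorem}\label{thm:IR}
If $d>2(\alpha\wedge2)$ and $L\gg1$, then, for all $p\in(0,\pc)$,
$k\in[-\pi,\pi]^d$ and complex $z$ with $|z|<m_p$,
\begin{equation}\label{eq:IR}
|\hat\varphi_p(k,z)|\le\frac3{|1-\hat D(k)z/m_p|}
\le\frac{C}{p(m_p-|z|)+|\arg z|+1-\hat D(k)}.
\end{equation}
\end{theorem}

This bound gives the triangle condition, and hence mean-field critical exponents
by \cite{AN,BA}; see \cite[Corollary~1.3]{CS1}.

The other two theorems of \cite{CS1} also follow from our expansion.  They play
no part in the proof of Theorem~\ref{thm:IR}.  The first is
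\cite[Theorem~1.4]{CS1}, which extends a finite-variance result of \cite{HSa}.
Our proof does not differentiate the expansion in $p$.

\begin{theorem}\label{thm:pc}
If $d>2(\alpha\wedge2)$ and $L\gg1$, then $m_{\pc}=1$ and
\begin{equation}
\pc=1+\frac12\sum_{n\ge2}D^{\star2n}(o)+O(\lambda^2).
\end{equation}
\end{theorem}

The second contains \cite[Theorem~1.5]{CS1}.  Our proof does not use fractional
derivatives.

\begin{theorem}\label{thm:limit}
Let $d>2(\alpha\wedge2)$, $L\gg1$ and $p\in(0,\pc]$.  There are
$C_1,C_2,C_2'=1+O(\lambda)$ with the following properties.
\begin{enumerate}[(i)]
\item $Z_p(0;n)=C_1m_p^{-n}\big(1+O(\lambda n^{2-\kappa})\big)$ for $n\ge1$.
\item If $k_n\to0$ and $n(1-\hat D(k_n))\to t\in[0,\infty)$, then every limit
point of $Z_p(k_n;n)/Z_p(0;n)$ lies in $[e^{-C_2t},e^{-C_2't}]$.
\end{enumerate}
\end{theorem}

In \cite{CS1}, the error in (i) is $O(n^{-\epsilon})$ with
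$\epsilon<1\wedge(\kappa-2)$, and $k_n$ is a rescaling of a fixed $k\in\Rd$ for
which $t=|k|^{\alpha\wedge2}$.  Chen and Sakai later showed that the ratio in
(ii) converges under that scaling \cite{CS2}.  We do not reprove that result.

\subsection{Organization}
Section~\ref{s:main} deduces the theorems from three propositions, which are
proved in Sections~\ref{s:lace}, \ref{s:boot} and \ref{s:pc}.  The whole proof of
Theorem~\ref{thm:IR} consists of Sections~\ref{ss:lace}--\ref{ss:IR},
\ref{s:lace} and \ref{s:boot}, together with the random-walk estimates in
Appendix~\ref{a:D}.

\section{Proof of the main results}\label{s:main}
\subsection{Lace expansion}\label{ss:lace}
For $m\ge1$, we put
\[
\tau_n(x)=m^n\varphi_p(x,n),\qquad
\hat\tau(k,\zeta)=\sum_{n\ge0}\hat\tau_n(k)\zeta^n=\hat\varphi_p(k,m\zeta),
\]
suppressing the dependence on $(p,m)$.  The functions $\tau_n$ are even,
$\tau_1=pmD$, and $\tau_{j+n}\le\tau_j\star\tau_n$.  Let $\Gamma_{N,n}$ be the set
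of $N$-tuples $\vec n=(n_1,\dots,n_N)$ of positive integers with $n_1=1$ and
$n_1+\dots+n_N=n$.  To such a tuple we attach the weight
\begin{equation}\label{eq:w}
w(\vec n)=\prod_{j=2}^N\;\sum_{u=n_j+1}^{n_j+n_{j-1}}
\|\varphi_p(\cdot,u)\|_\infty.
\end{equation}

\begin{proposition}\label{prop:lace}
For all $d$, $L$, $p$ and $m$, there are even functions $\pi_n$ on $\Zd$,
$n\ge2$, such that
\begin{gather}
\tau_n=pmD\star\tau_{n-1}+\sum_{j=2}^n\pi_j\star\tau_{n-j}\qquad(n\ge1),
\label{eq:lace}\\
|\pi_n|\le\sum_{N=2}^n\;\sum_{\vec n\in\Gamma_{N,n}}w(\vec n)\,
\tau_{n_1}\star\dots\star\tau_{n_N}.\label{eq:pibd}
\end{gather}
\end{proposition}

The proof is in Section~\ref{s:lace}.  Let
$\hat\pi(k,\zeta)=\sum_{n\ge2}\hat\pi_n(k)\zeta^n$.  Whenever this series and
$\hat\tau(k,\zeta)$ converge absolutely, \eqref{eq:lace} gives
\begin{equation}\label{eq:laceF}
\hat\tau(k,\zeta)^{-1}=1-pm\zeta\hat D(k)-\hat\pi(k,\zeta).
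\end{equation}

\subsection{Infrared bound}\label{ss:IR}
For $0\le p<\pc$ and $1\le m<m_p$, the bootstrap function is
\begin{equation}
f(p,m)=\sup_{k\in[-\pi,\pi]^d,\ |\zeta|\le1}
\big|(1-\zeta\hat D(k))\,\hat\tau(k,\zeta)\big|.
\end{equation}
We also write $K=(4e)^2$ and
\[
[g]_k=\sum_{x\in\Zd}\big(1-\cos(k\cdot x)\big)|g(x)|.
\]

\begin{proposition}\label{prop:boot}
Let $d>2(\alpha\wedge2)$ and $L\gg1$.  Suppose that $0\le p<\pc$, $1\le m<m_p$
and $f(p,m)\le4$.  Then the following hold.
\begin{enumerate}[(i)]
\item For all $k\in[-\pi,\pi]^d$,
\begin{align}
\|\tau_n\|_1&\le K,&\|\tau_n\|_\infty&\le C\lambda n^{-\kappa}&&(n\ge1),
\label{eq:tau}\\
\|\pi_n\|_1&\le C\lambda n^{-\kappa},&
[\pi_n]_k&\le C\lambda n^{1-\kappa}\big(1-\hat D(k)\big)&&(n\ge2).
\label{eq:pi}
\end{align}
\item $f(p,m)\le3$.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{s:boot}.

\begin{proof}[Proof of Theorem~\ref{thm:IR} assuming Proposition~\ref{prop:boot}]
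Fix $p\in(0,\pc)$ and $m\in[1,m_p)$.  As a function of the parameters in the
rectangle $[0,p]\times[1,m]$, each $\tau_n(x)$ is continuous by \eqref{eq:cont}.
It is dominated by its value at the corner $(p,m)$, which is summable over
$(x,n)$.  Hence $\tau$ varies continuously in $\ell^1(\Zd\times\Zp)$, and $f$ is
continuous on the rectangle.  Since $f(0,1)=2$ and $f$ takes no value in $(3,4]$,
we conclude that $f(p,m)\le3$.

Taking $\zeta=z/m$ and letting $m\uparrow m_p$ gives the first inequality in
\eqref{eq:IR}.  Moreover, $pm=\|\tau_1\|_1\le K$, so that $pm_p\le K$ and
$1-|z|/m_p\ge p(m_p-|z|)/K$.  The second inequality now follows from
\eqref{eq:D2}.
\end{proof}

\subsection{Asymptotic estimate of $\pc$}\label{ss:pc}
We now know \eqref{eq:tau}--\eqref{eq:pi} for all $p<\pc$ and $m\in[1,m_p)$.  For
fixed $n$, the functions $\tau_n$ and $\pi_n$ vary continuously in $\ell^1(\Zd)$
with $(p,m)$, by \eqref{eq:cont} and \eqref{eq:lace}.  The bounds therefore
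extend to $(p,m_p)$ for $0<p<\pc$, and to $(\pc,1)$.

At $(\pc,1)$ they give $m_{\pc}\ge1$ and $\pc\le K<\|D\|_\infty^{-1}$.  If
$m_{\pc}>1$, then $Z_{\pc}(0;n)<1$ for some $n$.  By \eqref{eq:cont} the same
would hold for some $p>\pc$, and \eqref{eq:mp} would give $m_p>1$, contrary to
the definition of $\pc$.  Hence $m_{\pc}=1$.

For the rest of Section~\ref{s:main}, let $p\in(0,\pc]$ and $m=m_p$.  By
\eqref{eq:mp} we have $\hat\tau_n(0)\ge1$, so $\hat\tau(0,\zeta)\to\infty$ as
$\zeta\uparrow1$.  Thus \eqref{eq:laceF} and \eqref{eq:pi} yield
\begin{equation}\label{eq:crit}
pm_p=1-\hat\pi(0,1)=1+O(\lambda).
\end{equation}
The following refinement of \eqref{eq:pi} is proved in Section~\ref{s:pc}.

\begin{proposition}\label{prop:pc}
Let $d>2(\alpha\wedge2)$, $L\gg1$ and $(p,m)=(\pc,1)$.  Then
\[
\hat\pi_n(0)=-\tfrac12D^{\star2n}(o)+O(\lambda^2n^{1-\kappa})\qquad(n\ge2).
\]
\end{proposition}

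\begin{proof}[Proof of Theorem~\ref{thm:pc} assuming Proposition~\ref{prop:pc}]
Sum over $n\ge2$, using $\kappa>2$, and substitute the result in \eqref{eq:crit}.
\end{proof}

\subsection{Limit distribution}\label{ss:limit}
Let $J_1=pm_pD$, let $J_n=\pi_n$ for $n\ge2$, and let
$\hat J(k,\zeta)=\sum_{n\ge1}\hat J_n(k)\zeta^n$.  Then $\hat\tau=1/(1-\hat J)$
for $|\zeta|<1$, and $\hat J(0,1)=1$ by \eqref{eq:crit}.

\begin{proof}[Proof of Theorem~\ref{thm:limit}(i)]
Put $a_j=\sum_{n>j}\hat\pi_n(0)=O(\lambda j^{1-\kappa})$ for $j\ge1$.  Then
$1-\hat J(0,\zeta)=(1-\zeta)(1+\sum_{j\ge1}a_j\zeta^j)$, and so
\[
(1-\zeta)\hat\tau(0,\zeta)=\sum_{N\ge0}\Big(-\sum_{j\ge1}a_j\zeta^j\Big)^N.
\]
Compare the coefficients of $\zeta^n$ for $n\ge1$.  Among $N$ indices with sum
$n$, one is at least $n/N$.  Summing freely over the others, we get
\begin{equation}\label{eq:incr}
|\hat\tau_n(0)-\hat\tau_{n-1}(0)|\le\sum_{N\ge1}N(n/N)^{1-\kappa}(C\lambda)^N
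\le C\lambda n^{1-\kappa}.
\end{equation}
Since $\hat\tau_0(0)=1$, it follows that
$\hat\tau_n(0)=C_1+O(\lambda n^{2-\kappa})$ with $C_1=1+O(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(ii)]
By \eqref{eq:pi} and \eqref{eq:crit}, we have
$1-\hat J(k,1)=(1+O(\lambda))(1-\hat D(k))$, and $\hat J(0,\cdot)$ maps $[0,1]$
onto itself with derivative $1+O(\lambda)$.  For small $k$ there is therefore a
$\rho=\rho(k)\in[0,1]$ such that
\begin{equation}\label{eq:rho}
\hat J(0,\rho)=\hat J(k,1),\qquad 1-\rho=(1+O(\lambda))\big(1-\hat D(k)\big).
\end{equation}
Let $\varepsilon_n=\hat J_n(k)-\rho^n\hat J_n(0)$.  As $\sum_n\varepsilon_n=0$,
\[
\hat\tau(k,\zeta)-\hat\tau(0,\rho\zeta)
=\hat\tau(k,\zeta)\times(\zeta-1)\hat\tau(0,\rho\zeta)\times
\sum_{n\ge1}\varepsilon_n(1+\zeta+\dots+\zeta^{n-1}).
\]
The coefficients of the first factor are bounded by $K$.  Those of the second
have absolute sum at most $C$, by \eqref{eq:incr} and the monotonicity of
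$\rho^n$.  Those of the third have absolute sum at most
$\sum_nn|\varepsilon_n|$, which tends to zero as $k\to0$ by dominated
convergence.  Hence $\sup_n|\hat\tau_n(k)-\rho^n\hat\tau_n(0)|\to0$ as $k\to0$.
Dividing by $\hat\tau_n(0)\ge1$, we obtain
$Z_p(k_n;n)/Z_p(0;n)=\rho(k_n)^n+o(1)$, and \eqref{eq:rho} gives the claim.
\end{proof}

\section{Proof of Proposition~\ref{prop:lace}}\label{s:lace}
\subsection{Derivation of the expansion}
We describe a path by its positions $\omega_u\in\Zd$ at successive times $u$.
Enumerate $\Zd$ in any way, and write $x\prec y$ if $x$ comes strictly before
$y$.  For $s<t$, a \emph{bypass} of $\omega$ over $[s,t]$ is an occupied path
$\beta=(\beta_s,\dots,\beta_t)$ such that
\[
\beta_s=\omega_s,\qquad\beta_t=\omega_t,\qquad
\beta_u\ne\omega_u\quad(s<u<t),\qquad
\beta_{s+1}-\beta_s\prec\omega_{s+1}-\omega_s.
\]
The path $\omega$ need not be occupied.  Note that $t\ge s+2$, and that $\beta$
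uses no bond of $\omega$.

Order the paths from $(o,0)$ to $(x,n)$ lexicographically by their steps.  This
is a well-order, so if some such path is occupied, then there is a lowest
occupied one.  An occupied path is the lowest one if and only if it has no
bypass.  Indeed, inserting a bypass produces a lower occupied path.  Conversely,
a lower occupied path, followed from its first departure until its next return,
is a bypass.  Since bypasses avoid the bonds of $\omega$, we obtain
\begin{equation}\label{eq:lowest}
\varphi_p(x,n)=\sum_{\omega:(o,0)\to(x,n)}
\bigg(\prod_{u=1}^npD(\omega_u-\omega_{u-1})\bigg)\,
\mP_p(\omega\text{ has no bypass}).
\end{equation}

Now let $S$ be a random walk from $o$ with step distribution $D$, independent of
the bonds.  Let $\bP$ be the joint law, and let $\cF_s$ be generated by the walk
and the bonds up to time $s$.  Call an interval \emph{free} if $S$ has no bypass
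over it or over any of its subintervals.  Seen from $(S_s,s)$, the later steps
and bonds are independent of $\cF_s$ and have law $\bP$.  So \eqref{eq:lowest}
gives, for $s\le t$,
\begin{equation}\label{eq:markov}
(pm)^{t-s}\,\bP\big([s,t]\text{ is free},\ S_t-S_s=y\bigm|\cF_s\big)
=\tau_{t-s}(y).
\end{equation}

Let $T(s)=\inf\{t\ge s:[s,t]\text{ is not free}\}$, where
$\inf\emptyset=T(\infty)=\infty$.  The map $T$ is nondecreasing, and
$T(s)\ge s+2$.  Iterating it from $0$ and from $1$ defines stopping times
\begin{equation}
t_0=0,\qquad t_1=1,\qquad t_{j+2}=T(t_j)\quad(j\ge0).
\end{equation}
Since $t_0<t_1<t_2$ and $T$ is nondecreasing, the whole sequence is
nondecreasing.  Let
\[
A_N=\{t_0<t_1<\dots<t_{N+1}\},
\]
where $t_{N+1}$ may be infinite.  Fix $n\ge1$, and let $I_N$ be the indicator of
$A_N\cap\{t_N\le n<t_{N+1}\}$.  Then $I_N+I_{N+1}$ is the indicator of
$A_N\cap\{t_N\le n<t_{N+2}\}$, and $I_0=I_{n+1}=0$.  The alternating sum of these
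indicators telescopes.  As $t_{N+2}=T(t_N)$, the result is
\begin{equation}\label{eq:telescope}
\sum_{N=0}^n(-1)^N\,\ind{A_N,\ t_N\le n,\ [t_N,n]\text{ is free}}=0.
\end{equation}

This identity is the lace expansion.  Define
\begin{equation}
\pi_s^{(N)}(y)=(pm)^s\,\bP(A_N,\ t_N=s,\ S_s=y).
\end{equation}
The event on the right belongs to $\cF_s$, and it is empty if $s<N$.  Multiply
\eqref{eq:telescope} by $(pm)^n\ind{S_n=x}$, take expectations, and apply
\eqref{eq:markov} to get
\[
\sum_{N=0}^n(-1)^N\sum_{s=N}^n\pi_s^{(N)}\star\tau_{n-s}=0.
\]
The events $A_0$ and $A_1$ always occur, so the terms $N=0$ and $N=1$ are
$\tau_n$ and $-pmD\star\tau_{n-1}$.  This proves \eqref{eq:lace} with
\begin{equation}\label{eq:pidef}
\pi_n=\sum_{N=2}^n(-1)^{N-1}\pi_n^{(N)}.
\end{equation}
Finally, \eqref{eq:lace} determines $\pi_n$ recursively from the even functions
$\tau_1,\dots,\tau_n$.  Hence $\pi_n$ is even, whichever enumeration was chosen.

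\subsection{Bounds on the expansion coefficients}
We use two classical inequalities for product measures.  By the Harris inequality
\cite{Ha}, $\mP_p(E\cap F)\le\mP_p(E)\mP_p(F)$ if $E$ is increasing and $F$ is
decreasing.  By the BK inequality \cite{BK}, the probability that given pairs of
vertices are joined by bond-disjoint occupied paths is at most the product of the
individual connection probabilities.  (The latter passes from finitely to
countably many bonds by monotone convergence.)

In view of \eqref{eq:pidef}, the next lemma implies \eqref{eq:pibd}.

\begin{lemma}\label{lem:piN}
For $2\le N\le n$,
\[
\pi_n^{(N)}\le\sum_{\vec n\in\Gamma_{N,n}}w(\vec n)\,
\tau_{n_1}\star\dots\star\tau_{n_N}.
\]
\end{lemma}

\begin{proof}
Fix $\vec n\in\Gamma_{N,n}$, and put $u_j=n_1+\dots+n_j$, with $u_0=0$.  Let $G$
be the event that $A_N$ occurs and $t_j=u_j$ for all $j\le N$.  On $G$ we have
$T(u_{j-1})=t_{j+1}>u_j$ for $1\le j\le N$.  Thus $G$ is contained in
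\[
F=\big\{[u_{j-1},u_j]\text{ is free for }1\le j\le N\big\}.
\]

On $G$ we also have $T(u_{j-2})=u_j$ for $2\le j\le N$.  So there is a bypass
$\beta^j$ over $[s_j,u_j]$ for some $s_j\ge u_{j-2}$, and $s_j<u_{j-1}$ because
$[u_{j-1},u_j]$ is free.  These bypasses are bond-disjoint.  To see this, suppose
that $\beta^i$ and $\beta^j$ share a bond, where $i<j$.  Follow $\beta^j$ up to
and including that bond, and then follow $\beta^i$ to its end.  The resulting
path has the same first step as $\beta^j$ and meets $S$ only at its endpoints, so
it is a bypass over $[s_j,u_i]$.  But $s_j\ge u_{j-2}\ge u_{i-1}$, and
$[u_{i-1},u_i]$ is free.

Therefore $G\subset E\cap F$, where $E$ is the event that there are times
$s_j\in[u_{j-2},u_{j-1})$ and bond-disjoint occupied paths from $(S_{s_j},s_j)$
to $(S_{u_j},u_j)$, $2\le j\le N$.  Given $S$, the event $E$ is increasing and
$F$ is decreasing.  A union bound over the $s_j$ and the BK inequality give
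$\bP(E\mid S)\le w(\vec n)$.  By the Harris inequality,
\[
\bP(G\mid S)\le w(\vec n)\,\bP(F\mid S).
\]
Applying \eqref{eq:markov} to each of the $N$ intervals, we obtain
\[
(pm)^n\bP(G,\,S_n=x)\le w(\vec n)\,(pm)^n\bP(F,\,S_n=x)
=w(\vec n)\,(\tau_{n_1}\star\dots\star\tau_{n_N})(x).
\]
It remains to sum over $\vec n$.
\end{proof}

\section{Proof of Proposition~\ref{prop:boot}}\label{s:boot}
\subsection{Proof of Proposition~\ref{prop:boot}(i)}\label{ss:booti}
We prove the four bounds in the order in which they are stated.  Given $n\ge1$,
we put $r=n/(n+1)$, so that $r^j\ge1/e$ for $0\le j\le n$.

\paragraph{The bound on $\|\tau_n\|_1$.}
By \eqref{eq:sub} and the inequality of arithmetic and geometric means,
$\|\tau_n\|_1^{1/2}\le\frac12(\|\tau_j\|_1+\|\tau_{n-j}\|_1)$.  Averaging over
$j$ and using $f(p,m)\le4$, we get
\begin{equation}
\|\tau_n\|_1^{1/2}\le\frac1{n+1}\sum_{j=0}^n\|\tau_j\|_1
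\le e(1-r)\hat\tau(0,r)\le4e.
\end{equation}
Thus $\|\tau_n\|_1\le K$.  In particular, $pm\le K$.

\paragraph{The bound on $\|\tau_n\|_\infty$.}
Both $\tau_1$ and $\tau_2$ are at most $K^2\|D\|_\infty\le C\lambda$, so it
suffices to bound $\tau_{n+2}$ for $n\ge1$.  Fix the smallest integer $M>\kappa$.
There are at least $n^M/M!$ ways to write $n=j_0+\dots+j_M$ with $j_i\ge0$, and
for each of them
\[
\tau_{n+2}\le K^2\,D\star D\star\tau_{j_0}\star\dots\star\tau_{j_M}.
\]
Sum these inequalities and apply Fourier inversion in space and time.  By
$f(p,m)\le4$ and \eqref{eq:D2}, we have
$|\hat\tau(k,re^{i\theta})|\le C/(n^{-1}+|\theta|+1-\hat D(k))$, and hence
\begin{align}
n^M\|\tau_{n+2}\|_\infty
&\le C\int_{[-\pi,\pi]^d}d^dk\;\hat D(k)^2\int_{-\pi}^\pi d\theta\;
|\hat\tau(k,re^{i\theta})|^{M+1}\nonumber\\
&\le C\int_{[-\pi,\pi]^d}\frac{\hat D(k)^2\,d^dk}{(n^{-1}+1-\hat D(k))^M}.
\end{align}
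By \eqref{eq:D1} and Parseval's identity, the region $L|k|>1$ contributes at most
$C\sum_xD(x)^2\le C\lambda$.  By \eqref{eq:D1} and scaling, the region
$L|k|\le1$ contributes at most
\[
C\int_{\Rd}\frac{d^dk}{(n^{-1}+(L|k|)^{\alpha\wedge2})^M}
\le C\lambda n^{M-\kappa}.
\]
Dividing by $n^M$ finishes the proof of \eqref{eq:tau}.

\paragraph{The bound on $\|\pi_n\|_1$.}
This step uses only \eqref{eq:tau} and $m\ge1$, which give
$\|\varphi_p(\cdot,u)\|_\infty\le C\lambda u^{-\kappa}$.  The $j$th sum in
\eqref{eq:w} has $n_{j-1}$ terms, and it is part of the tail sum over $u>n_j$.
So it is at most $C\lambda n_j^{-\kappa}(n_{j-1}\wedge n_j)$.  Let $n_i$ be a
largest entry of $\vec n\in\Gamma_{N,n}$.  Bound the minimum by $n_{j-1}$ if
$j\le i$, and by $n_j$ if $j>i$.  Since $n_1=1$, this gives
\[
w(\vec n)\le(C\lambda)^{N-1}\,n_i^{-\kappa}\prod_{j\ne i}n_j^{1-\kappa}.
\]
Here $n_i\ge n/N$, and $n_i$ is determined by the other entries.  We sum over $i$
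and over those entries.  The sums converge because $\kappa>2$, and we obtain
\begin{equation}\label{eq:wsum}
K^N\sum_{\vec n\in\Gamma_{N,n}}w(\vec n)
\le N^{1+\kappa}(C\lambda)^{N-1}n^{-\kappa}\qquad(N\ge2).
\end{equation}
For $L\gg1$, the sum of the right-hand side over $N\ge2$ is at most
$C\lambda n^{-\kappa}$.  By \eqref{eq:pibd}, so is $\|\pi_n\|_1$.  In particular,
\eqref{eq:laceF} holds for all $|\zeta|\le1$.

\paragraph{The bound on $[\pi_n]_k$.}
If $g_1$ and $g_2$ are nonnegative, even and summable, then
$[g_i]_k=\hat g_i(0)-\hat g_i(k)$, and so
\begin{equation}\label{eq:leibniz}
[g_1\star g_2]_k=[g_1]_k\,\hat g_2(0)+\hat g_1(k)\,[g_2]_k
\le[g_1]_k\|g_2\|_1+\|g_1\|_1[g_2]_k.
\end{equation}
Fix $k$, and let $V=\sup_{n\ge1}[\tau_n]_k/n$, which is at most $2K$.  By
\eqref{eq:leibniz}, $[\tau_{n_1}\star\dots\star\tau_{n_N}]_k\le K^{N-1}nV$ for
$\vec n\in\Gamma_{N,n}$.  Hence \eqref{eq:pibd} and \eqref{eq:wsum} give
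\begin{equation}\label{eq:piV}
[\pi_n]_k\le C\lambda n^{1-\kappa}V.
\end{equation}
To bound $V$, note that $[\tau_n]_k\le K([\tau_j]_k+[\tau_{n-j}]_k)$ by
\eqref{eq:sub} and \eqref{eq:leibniz}.  Average over $0\le j\le n$ and use
\eqref{eq:laceF}:
\begin{align*}
[\tau_n]_k&\le\frac{2eK}{n+1}\big(\hat\tau(0,r)-\hat\tau(k,r)\big)\\
&=\frac{2eK}{n+1}\,\hat\tau(0,r)\,\hat\tau(k,r)
\Big(pmr\big(1-\hat D(k)\big)+\hat\pi(0,r)-\hat\pi(k,r)\Big).
\end{align*}
We have $|\hat\tau(k,r)|\le\hat\tau(0,r)\le4(n+1)$.  Since the $\pi_j$ are even,
we also have $|\hat\pi(0,r)-\hat\pi(k,r)|\le\sum_j[\pi_j]_k\le C\lambda V$.
Therefore
\begin{equation}
V\le C\big(1-\hat D(k)\big)+C\lambda V.
\end{equation}
As $V$ is finite, it follows that $V\le C(1-\hat D(k))$ for $L\gg1$.  Inserting
this in \eqref{eq:piV} finishes the proof of \eqref{eq:pi}.\qed

\subsection{Proof of Proposition~\ref{prop:boot}(ii)}
Let $|\zeta|\le1$, $v=1-\zeta\hat D(k)$ and $b=\hat\tau(0,1)^{-1}>0$.  By
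\eqref{eq:laceF} and \eqref{eq:pi},
\begin{equation}
\hat\tau(k,\zeta)^{-1}=b+pmv+\big(\hat\pi(0,1)-\hat\pi(k,\zeta)\big),\qquad
b+pm=1+O(\lambda).
\end{equation}
By \eqref{eq:pi}, \eqref{eq:D2} and $|1-\zeta|\le1-|\zeta|+|\arg\zeta|$,
\[
|\hat\pi(0,1)-\hat\pi(k,\zeta)|
\le\sum_{n\ge2}\big([\pi_n]_k+n|1-\zeta|\,\|\pi_n\|_1\big)\le C\lambda|v|.
\]
Since $\Re v\ge0$ and $|v|\le2$, the Cauchy-Schwarz inequality gives
\[
|b+pmv|^2\ge b^2+(pm)^2|v|^2\ge\big(\tfrac14b^2+(pm)^2\big)|v|^2
\ge\tfrac15(b+pm)^2|v|^2.
\]
Hence $|\hat\tau(k,\zeta)|^{-1}\ge(5^{-1/2}-C\lambda)|v|\ge|v|/3$ for $L\gg1$.
This says that $f(p,m)\le3$.\qed

\section{Proof of Proposition~\ref{prop:pc}}\label{s:pc}
Write $D^{\star2n}(o)$ as the average of $\hat D(k)^{2n}$ over $k$, and split the
integral at $L|k|=1$.  By Proposition~\ref{prop:D}, for $n\ge1$,
\begin{equation}\label{eq:return}
D^{\star2n}(o)\le\int_{\Rd}e^{-cn(L|k|)^{\alpha\wedge2}}d^dk
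+e^{-c(n-1)}\|D\|_\infty\le C\lambda n^{-\kappa}.
\end{equation}
Together with \eqref{eq:pi}, this settles the case $\lambda n>1$.  So let
$2\le n\le1/\lambda$, in which case $\pc^n=1+O(\lambda n)$ by \eqref{eq:crit}.
Since \eqref{eq:tau} holds at $(\pc,1)$, so does \eqref{eq:wsum}.  Applying it
and Lemma~\ref{lem:piN} to the terms $N\ge3$ in \eqref{eq:pidef}, we find that
\begin{equation}\label{eq:pi2}
\hat\pi_n(0)=-\pc^n\,\bP\big(T(0)=n<T(1)\big)+O(\lambda^2n^{-\kappa}).
\end{equation}

Let $X$ be the number of bypasses of $S$ over $[0,n]$.  The event in
\eqref{eq:pi2} implies $X\ge1$.  Conversely, it occurs if there is a bypass
$\beta$ over $[0,n]$ and no other bypass within $[0,n]$.  Condition on $S$ and on
a given candidate $\beta$ being occupied.  Any other bypass within $[0,n]$ has a
bond outside $\beta$, and a maximal run of such bonds joins two vertices of
$S\cup\beta$.  The conditional probability that another bypass exists is
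therefore at most
\[
4\sum_{0\le s<t\le n}\|\varphi_{\pc}(\cdot,t-s)\|_\infty\le C\lambda n.
\]
Summing over $\beta$ shows that the probability in \eqref{eq:pi2} equals
$(1+O(\lambda n))\,\bE X$.

Let $q_n$ be the probability that two independent copies of $S$ first meet again
at time $n$.  On that event their first steps differ, so $\bE X=\frac12\pc^nq_n$
by symmetry.  Decomposing at the first meeting and using \eqref{eq:return},
\[
0\le D^{\star2n}(o)-q_n\le\sum_{j=1}^{n-1}D^{\star2j}(o)\,D^{\star2(n-j)}(o)
\le C\lambda^2n^{-\kappa}.
\]
Substituting these estimates in \eqref{eq:pi2} proves the proposition.\qed

\appendix
\section{Proof of Proposition~\ref{prop:D}}\label{a:D}
We may assume that $\ell\ge2$.  The hypotheses on $h$ give
$cL^d\le\sum_yh(y/L)\le CL^d$, and hence
\begin{equation}\label{eq:Dpt}
D(x)\le C\lambda\Big(1\vee\frac{|x|}L\Big)^{-d-\alpha}\quad(x\in\Zd),\qquad
D(x)\ge\frac{cL^\alpha}{|x|^{d+\alpha}}\quad(|x|\ge\ell L).
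\end{equation}
In particular, $\|D\|_\infty\le C\lambda$.

To prove \eqref{eq:D1}, take $k\ne0$ and an integer $R\ge\ell L$.  Let $U$ be the
uniform distribution on $\{R+1,\dots,2R\}^d$.  By \eqref{eq:Dpt} we have
$D\ge c(L/R)^\alpha U$, so that $1-|\hat D|\ge c(L/R)^\alpha(1-|\hat U|)$.  Put
$t=\|k\|_\infty$ and $g=R^{-1}\sum_{j=1}^Re^{ijt}$.  Then $|\hat U(k)|\le|g|$.
If $Rt\ge2\pi$, then $|g|\le\pi/(Rt)\le\frac12$.  If $Rt<2\pi$, then
\[
1-|g|^2=R^{-2}\sum_{j,j'=1}^R\big(1-\cos((j-j')t)\big)\ge c(Rt)^2,
\]
as one sees by keeping the terms with $|j-j'|\le R/2$.  In both cases,
\[
1-|\hat D(k)|\ge c\,(L/R)^\alpha(1\wedge R|k|)^2.
\]
The choice $R=\lceil\ell L\rceil$ gives \eqref{eq:D1} if $\alpha\ge2$ or
$L|k|\ge1$.  In the remaining case, take $R=\lceil\ell/|k|\rceil$.

To prove \eqref{eq:D2}, let $\eta=(\alpha\wedge2)/2$.  By \eqref{eq:Dpt},
\[
1-\hat D(k)\le2\sum_x|k\cdot x|^\eta D(x)\le C(L|k|)^\eta.
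\]
So $\hat D(k)<0$ forces $L|k|\ge c$, and then $1-|\hat D(k)|\ge c$ by
\eqref{eq:D1}.  Whatever the sign of $\hat D(k)$, we therefore have
\[
1-\hat D(k)\le C\big(1-|\hat D(k)|\big)\le C|1-\zeta\hat D(k)|.
\]
It follows that
$|1-\zeta|\le|1-\zeta\hat D(k)|+1-\hat D(k)\le C|1-\zeta\hat D(k)|$.  Finally,
$1-|\zeta|\le|1-\zeta|$ and
$|\arg\zeta|\le\frac\pi2|1-e^{i\arg\zeta}|\le\pi|1-\zeta|$.  Together these
bounds give \eqref{eq:D2}.\qed

\end{document}
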